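\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\vt}{{\vec\theta}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Infinite ergodic index: a short proof]{A short proof of infinite
ergodic index for the Ehrenfest wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'alaga Sabogal and Troubetzkoy showed that a Baire generic wind-tree
billiard has infinite ergodic index in almost every direction. We give a short
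self-contained proof, based on the Euclidean algorithm and Lebesgue's
differentiation theorem. It applies to every Diophantine direction and to
every tuple of such directions. For each generic configuration we obtain a
dense $G_\delta$ set of directions of full measure. Contrary to the original
wording of the theorem, this $G_\delta$ set must depend on the configuration.
\end{abstract}

\maketitle

\section{Introduction}

The wind-tree model goes back to the 1912 survey of statistical mechanics by
Paul and Tatiana Ehrenfest \cite{EhEh}. Identical parallel squares, the trees,
are scattered in the plane, and point particles, the wind, bounce off them
without interacting with one another. Each particle has only four possible
velocities. The Ehrenfests wanted to know whether $K$ particles that start out
parallel end up evenly shared among these four.

This leads to the question of whether the $K$-fold product of the billiard
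flow is ergodic. M\'alaga Sabogal and Troubetzkoy \cite{MSTr4} proved that it
is, for all $K$, for a generic configuration and almost every direction. They
approximate by configurations in which a ring of trees encloses a bounded
table. On that table they use the theorem of Kerckhoff, Masur and Smillie
\cite{KeMaSm} and their own theorem on generic weak mixing \cite{MSTr3}. The
latter is itself a category argument, built on the spectral analysis of
lattice polygons by Gutkin and Katok \cite{GuKa}. Estimates for first return
flows are then carried to nearby tables by comparison maps. Today the weak
mixing could also be obtained from \cite{ArChFo}, which rests on measure
rigidity in moduli space.

The proof below uses none of these results, and it needs no weakly mixing
table. We test ergodicity on the difference of the indicator functions of two
dyadic boxes. The $L^1$ norm of its time average is a continuous function of
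the configuration and the directions, so no return flows or comparison maps
are needed. In a suitable ringed table drawn on a fine grid this norm tends to
zero whenever all slopes are irrational, and we prove this directly with the
Euclidean algorithm. Only textbook facts are assumed, chiefly the theorems of
Baire, Lebesgue, Birkhoff and von Neumann.

One point in the statement has to be corrected. In \cite{MSTr4} the dense
$G_\delta$ sets of directions are chosen before the configuration. Read
literally this is false (Proposition~\ref{p:order}). We prove both natural
corrections: there are sets of full measure that serve all generic
configurations at once, and for each such configuration they lie in dense
$G_\delta$ sets that serve as well. The common sets are explicit and have
product structure, which \cite{MSTr4} did not obtain.

Several ideas are borrowed. The rings come from \cite{MSTr4}, and category
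arguments of this kind go back to \cite{ZeKa,KeMaSm}. The use of ever finer
grids is due to Gutkin and Katok, and Lemma~\ref{l:blocks} is a form of their
result that the eigenfunctions of such a table come from a torus
\cite{GuKa}; see also \cite{Gu,MSTr3}. The induction in Lemma~\ref{l:euclid}
is Rauzy's \cite{Ra} for two intervals, arranged as in the usual proof of the
Fine--Wilf theorem \cite{FiWi}, and density points enter as in Veech's
eigenvalue criterion \cite{Ve}. Lemma~\ref{l:criterion}(a) is the easy half of
a standard $L^1$ characterization of ergodicity. For other generic properties
of the model see \cite{MSTr1,MSTr2,MSTr5}, and for periodic configurations,
which behave quite differently, see \cite{FrUl,HuLeTr}.

\section{Definitions and main results}

The trees of \cite{MSTr4} are tilted squares of a fixed diameter $s>0$. After
a similarity of the plane, which affects none of our statements, a \emph{tree}
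is a closed unit square with horizontal and vertical sides. A
\emph{configuration} is a set of trees with pairwise disjoint interiors, which
we identify with the set $g\subset\R^2$ of their centers. The distance between
configurations $g,g'$ is the Hausdorff distance between $g\cup\{\infty\}$ and
$g'\cup\{\infty\}$ on the sphere $\R^2\cup\{\infty\}$. Call the resulting
space $\Conf$. Since centers are at least $1$ apart, $g_n\to g$ means that
every tree of $g$ is the limit of one tree of $g_n$, while all other trees of
$g_n$ leave every bounded set.

\begin{proposition}[\cite{MSTr4}]\label{p:compact}
The metric space $\Conf$ is compact.
\end{proposition}

A short proof is included in the appendix.

The \emph{table} $\B^g$ is the complement of the interiors of the trees. We
measure angles from the horizontal and ignore the four directions parallel to
the sides. Every other direction belongs to a unique family of four velocities
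\[
(\sigma_1\cos\theta,\sigma_2\sin\theta),\qquad
\sigma\in\Sigma:=\{\pm1\}^2,
\]
with $\theta\in\Theta:=(0,\pi/2)$. The \emph{billiard flow}
$\phi^{g,\theta}_t$ acts on $X^g:=\B^g\times\Sigma$. The particle moves with
the velocity above, and $\sigma_1$ (respectively $\sigma_2$) changes sign when
it hits a vertical (respectively horizontal) side. We discard the countably
many orbits that meet a corner of a tree. The flow preserves the product $\mu$
of area and counting measure. For $\vt\in\Theta^K$ put
\[
\phi^{g,\vt}_t:=\phi^{g,\theta_1}_t\times\dots\times\phi^{g,\theta_K}_t .
\]
This flow is \emph{ergodic} if every invariant measurable subset of $(X^g)^K$
is null or conull for $\mu^K$. The flow $\phi^{g,\theta}_t$ has \emph{infinite
ergodic index} if $\phi_t^{g,(\theta,\dots,\theta)}$ is ergodic for every $K$.

Let $C_n$ be the set of $\theta\in\Theta$ such that
\[
\frac1n\le\tan\theta\le n\quad\text{and}\quad
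\Big|\tan\theta-\frac pq\Big|\ge\frac1{nq^n}
\quad\text{for all integers } p \text{ and } q\ge1 .
\]
These sets are compact and increasing. Their union $\D$ is the set of
\emph{Diophantine} directions, those whose slope is irrational and not a
Liouville number. It has full measure.

\begin{theorem}\label{main}
There is a dense $G_\delta$ set $G\subset\Conf$ with the following property.
For each $g\in G$ there are dense $G_\delta$ sets of full measure
$\HH_g\subset\Theta$ and $\HH_g(K)\subset\Theta^K$, $K\ge1$, such that
\begin{enumerate}
\item $\phi^{g,\theta}_t$ has infinite ergodic index for all
$\theta\in\HH_g$;
\item $\phi^{g,\vt}_t$ is ergodic for all $\vt\in\HH_g(K)$.
\end{enumerate}
Moreover $\HH_g\supset\D$ and $\HH_g(K)\supset\D^K$. In particular
\textup{(1)} and \textup{(2)} hold on the full measure sets $\D$ and $\D^K$,
which do not depend on $g$.
\end{theorem}

The subscript $g$ cannot be removed, as we show in the appendix.

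\begin{proposition}\label{p:order}
Let $K\ge1$, and let $G\subset\Conf$ and $\HH\subset\Theta^K$ be any dense
$G_\delta$ sets. Then $\phi^{g,\vt}_t$ fails to be ergodic for some $g\in G$
and $\vt\in\HH$.
\end{proposition}

\begin{remark}
In \cite{MSTr4} the sets of configurations and of directions are both upper
limits of sequences of sets. The argument there uses an infinite set of
indices common to a given configuration and a given direction, and such a set
need not exist. In \cite{MSTr3} the directions are allowed to depend on the
table, as they are here.
\end{remark}

\subsection{The question of the Ehrenfests}
As in \cite{MSTr4}, the theorem shows that the four directions are equally
populated on average. Let $A\subset\B^g$ have finite positive area, let $\chi$
be the indicator of the event that all $K$ particles are in $A$, and let
$N_\sigma$ be the number of particles with sign $\sigma$.

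\begin{corollary}
If $g\in G$ and $\vt\in\HH_g(K)$, then almost everywhere
\[
\lim_{T\to\infty}
\frac{\int_0^T(\chi N_\sigma)\circ\phi^{g,\vt}_t\,dt}
     {\int_0^T\chi\circ\phi^{g,\vt}_t\,dt}=\frac K4 .
\]
\end{corollary}

Indeed, an ergodic flow whose orbits are null sets is conservative, so by
Hopf's ratio ergodic theorem the limit is
$\int\chi N_\sigma\,d\mu^K/\int\chi\,d\mu^K$.

\section{Proof of the wind-tree results}

\subsection{Testing ergodicity on boxes}
As in \cite{MSTr3}, we let points inside a tree stay at rest. All the flows
$\phi^{g,\vt}_t$ then act on the same space $(\R^2\times\Sigma)^K$ and
preserve $\mu^K$.

A \emph{box} of generation $k\ge 0$ is a product $Q=Q_1\times\dots\times Q_K$
in which each $Q_j$ is a closed square of the grid $2^{-k}\Z^2$ times one
element of $\Sigma$. It is \emph{free} for $g$ if none of these squares meets
a tree. A \emph{test} is a pair $\tau=(Q,Q')$ of boxes with the same $K$ and
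$k$, and it is free if both boxes are. There are countably many tests. Given a
test, put
\[
h:=\one_Q-\one_{Q'},\qquad
S_Th:=\frac1T\int_0^Th\circ\phi^{g,\vt}_t\,dt,\qquad
D_\tau(g,\vt):=\inf_{T>0}\|S_Th\|_{L^1}.
\]

\begin{lemma}\label{l:criterion}
\textup{(a)} If $D_\tau(g,\vt)=0$ for every test with $K$ factors that is free
for $g$, then $\phi^{g,\vt}_t$ is ergodic on $(X^g)^K$.

\textup{(b)} Each $D_\tau$ is upper semicontinuous on $\Conf\times\Theta^K$.
\end{lemma}

\begin{proof}
(a) If $A\subset(X^g)^K$ is invariant, then for all $T$
\[
|\mu^K(A\cap Q)-\mu^K(A\cap Q')|=\Big|\int_AS_Th\,d\mu^K\Big|
\le\|S_Th\|_{L^1}.
\]
Hence $A$ has the same density $c_k$ in all free boxes of generation $k$. For
almost every point of $(X^g)^K$, all small boxes containing it are free. By
Lebesgue's density theorem $\one_A=\lim c_k$ almost everywhere on $(X^g)^K$,
so $\one_A$ is constant there.

(b) It is enough to show that $\|S_Th\|_{L^1}$ is continuous for fixed $T$.
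Let $(g_n,\vt_n)\to(g,\vt)$. For almost every pair $(\vec z,t)$ with $0<t<T$,
the point $\phi^{g,\vt}_t\vec z$ is not in $\partial Q\cup\partial Q'$, and
each coordinate of $\vec z$ is of one of two kinds. Either it lies in the
interior of a tree of $g$, or it lies outside the trees and makes finitely
many collisions up to time $t$, none at a corner or at time $t$. For large $n$
a coordinate of the first kind is still at rest, and one of the second kind
hits the corresponding sides of $g_n$ in the same order, at converging times.
Thus $h(\phi^{g_n,\vt_n}_t\vec z)\to h(\phi^{g,\vt}_t\vec z)$. These functions
are bounded by $1$ and vanish outside a fixed bounded set, so dominated
convergence applies.
\end{proof}

\subsection{The Euclidean algorithm}
We write $\Gamma'$ for the commutator subgroup of a group $\Gamma$.

\begin{lemma}\label{l:euclid}
Let $a,b$ generate a finite group $\Gamma$ of unitary operators on a separable
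Hilbert space $E$, and let $V$ be a unitary operator commuting with $\Gamma$.
Let $\alpha\in(0,1)$ be irrational and $\beta=1-\alpha$. Suppose that
$u:(0,1)\to E$ is bounded and measurable, and that almost everywhere
\begin{equation}\label{e:periods}
u(x+\alpha)=bVu(x)\ \text{ on }(0,\beta),\qquad
u(x-\beta)=aVu(x)\ \text{ on }(\beta,1).
\end{equation}
Then $\Gamma'$ fixes $u(x)$ for almost every $x$.
\end{lemma}

\begin{proof}
Call $(p,M)$ a \emph{period} on an interval $I$ if $u(x+p)=Mu(x)$ for almost
all $x\in I\cap(I-p)$. Call $I$ \emph{good} if it has two periods
$(p,M)$ and $(q,N)$ such that $p,q>0$, the ratio $p/q$ is irrational,
$|I|=p+q$, and
\[
M=\gamma V^m,\quad N=\eta V^{r}\quad\text{with }m,r\in\Z
\text{ and }\gamma,\eta\text{ generating }\Gamma .
\]
By \eqref{e:periods}, $(0,1)$ is good, with periods $(\alpha,bV)$ and
$(\beta,a^{-1}V^{-1})$.

Let $I=(l,l+p+q)$ be good, with $p>q$. Then $I$ is covered by $(l,l+p)$ and
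$(l+q,l+p+q)$, and both of these are good. Indeed, both keep the period
$(q,N)$. Going from $x$ to $x+p-q$ through $x+p\in I$ shows that the first has
the period $(p-q,N^{-1}M)$. Going through $x-q\in I$ shows that the second has
the period $(p-q,MN^{-1})$.

So every $x_0\in(0,1)$ lies in a nested sequence of good intervals, along
which the smaller of $p,q$ is repeatedly subtracted from the larger.
Infinitely often the larger is less than twice the smaller, and each such step
multiplies the length by at most $2/3$. Hence there are good intervals
$I_n\ni x_0$, with periods $(p_n,M_n)$ and $(q_n,N_n)$, such that $|I_n|\to0$
and $p_n,q_n\ge|I_n|/3$.

Put $v=u(x_0)$. For almost every $x_0$ we have
\[
\varepsilon_n:=\frac1{|I_n|}\int_{I_n}\|u(x)-v\|\,dx\to0 ,
\]
by Lebesgue's differentiation theorem applied to the functions $\|u-e\|$, with
$e$ in a countable dense subset of $E$. Fix such an $x_0$. Averaging the
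inequality
\[
\|M_nv-v\|\le\|u(x)-v\|+\|u(x+p_n)-v\|
\]
over $I_n\cap(I_n-p_n)$, an interval of length $q_n$, gives
$\|M_nv-v\|\le6\varepsilon_n$. Likewise $\|N_nv-v\|\le6\varepsilon_n$.

For a unitary $M$ write $|M|_v=\|Mv-v\|$, so that $|MN|_v\le|M|_v+|N|_v$ and
$|M^{-1}|_v=|M|_v$. The elements $\gamma\in\Gamma$ with
$\inf_m|\gamma V^m|_v=0$ therefore form a subgroup. Since $\Gamma$ is finite,
the same generating pair occurs in $(M_n,N_n)$ for infinitely many $n$, so
this subgroup is all of $\Gamma$. Finally, for any $\gamma,\eta\in\Gamma$ and
$m,r\in\Z$, the powers of $V$ cancel in a commutator:
\[
\big|[\gamma,\eta]\big|_v=\big|[\gamma V^m,\eta V^r]\big|_v
\le2|\gamma V^m|_v+2|\eta V^r|_v .
\]
Taking the infimum over $m$ and $r$ gives $[\gamma,\eta]v=v$.
\end{proof}

\subsection{Ringed tables}
Let $\delta\le1$ be a power of $2$. A configuration $f$ is
\emph{$\delta$-ringed} if, for some integer $R\ge2$, it consists of
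\begin{itemize}
\item a ring of trees tiling $[-R-1,R+1]^2\setminus(-R,R)^2$, and
\item finitely many pairwise disjoint trees in $(-R,R)^2$ with corners in
$\delta\Z^2$, one of which is the \emph{corner tree}
$[R-1-\delta,R-\delta]^2$.
\end{itemize}
The part $P$ of the table inside the ring has connected interior. It is a
finite union of \emph{cells}, that is, squares of the grid $\delta\Z^2$. A
\emph{block} is a $2\times2$ square of cells of $P$ times one element of
$\Sigma$.

\begin{lemma}\label{l:blocks}
Let $f$ be $\delta$-ringed and let $\tan\theta$ be irrational. Let $\psi_t$ be
a Borel flow preserving a finite measure on a standard Borel space $Y$. Let
$F$ be a bounded Borel function on $(P\times\Sigma)\times Y$ that is constant
along the orbits of $\phi^{f,\theta}_t\times\psi_t$. Then, for almost every
$w\in Y$, the integral of $F(\cdot,w)$ is the same over all blocks.
\end{lemma}

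\begin{proof}
\emph{Coordinates.} Let $\Omega$ be the finite set of \emph{states}
$i=(c,\sigma)$, where $c$ is a cell of $P$ and $\sigma\in\Sigma$. Define a
permutation $a$ of $\Omega$ as follows: move to the horizontally adjacent cell
in the direction $\sigma_1$ if that cell is in $P$, and otherwise stay in $c$
and reverse $\sigma_1$. Define $b$ in the same way vertically. The group
$\Gamma=\langle a,b\rangle$ is transitive on $\Omega$. Indeed, any two cells
are joined by a chain of adjacent cells, and each sign can be reversed at the
ring.

For a particle in state $i$, let $\delta x$ and $\delta y$ be its distances
from the vertical and horizontal sides of the cell that lie behind it. In the
coordinates $(x,y,i)$, the point $(x,y)\in(0,1)^2$ moves with velocity
$\delta^{-1}(\cos\theta,\sin\theta)$ whatever the state. When $x$ reaches $1$
it is reset to $0$ and $i$ becomes $ai$. When $y$ reaches $1$ it is reset to
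$0$ and $i$ becomes $bi$.

In time $t_0=\delta/(\cos\theta+\sin\theta)$ the point $(x,y)$ advances by
$(\alpha,\beta)$, where $\alpha=1/(1+\tan\theta)$ is irrational and
$\beta=1-\alpha$. Writing $[x,i]$ for the point $(x,1-x,i)$ of the
antidiagonal, we get
\[
\phi^{f,\theta}_{t_0}[x,i]=
\begin{cases}
[x+\alpha,\,bi]&\text{if }0<x<\beta,\\
[x-\beta,\,ai]&\text{if }\beta<x<1.
\end{cases}
\]
Only countably many points of the antidiagonal lie on discarded orbits.

\emph{Invariance under $\Gamma'$.} On $E=L^2(\Omega\times Y)$ let
\[
(\gamma v)(i,w)=v(\gamma^{-1}i,w)\quad(\gamma\in\Gamma),\qquad
(Vv)(i,w)=v(i,\psi_{-t_0}w),
\]
and define $u(x)\in E$ by $u(x)(i,w)=F([x,i],w)$. The invariance of $F$ gives
\eqref{e:periods}. By Lemma~\ref{l:euclid}, $u(x)$ is $\Gamma'$-invariant for
almost every $x$. Every point $(x,y,i)$ flows to the antidiagonal, forwards or
backwards, without changing its state. Hence
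\[
F((x,y,i),w)=u(x')(i,\psi_tw),
\]
where $x'=\beta x+\alpha(1-y)$ and $t=(1-x-y)t_0$ do not depend on $i$. Let
$m_i(w)$ be the integral of $F(\cdot,w)$ over the state $i$. It follows that,
for almost every $w$, the number $m_i=m_i(w)$ depends only on the
$\Gamma'$-orbit of $i$.

\emph{Summing over a block.} The abelian group $\Gamma/\Gamma'$ acts
transitively on the set of $\Gamma'$-orbits, so an element that fixes one
orbit fixes them all. The corner tree leaves a gap exactly one cell wide
between itself and the right side of the ring, and a state in this gap is
fixed by $a^2$. Similarly $b^2$ fixes a state in the gap above the corner
tree. Thus $a$ and $b$ act on the $\Gamma'$-orbits as commuting maps of order
at most two. Consequently
\[
m_i+m_{ai}+m_{bi}+m_{abi}
\]
is unchanged when $i$ is replaced by $ai$ or $bi$, and so it does not depend
on $i$. Every block consists of four states of the form $i,ai,bi,abi$.
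\end{proof}

\begin{corollary}\label{c:zero}
Let $f$ be $\delta$-ringed, and let $\tau=(Q,Q')$ be a test whose squares lie
in $P$ and have side at least $2\delta$. If all $\tan\theta_j$ are irrational,
then $D_\tau(f,\vt)=0$.
\end{corollary}

\begin{proof}
The functions $S_Th$ are supported in the invariant set $(P\times\Sigma)^K$,
which has finite measure. On this set $F=\limsup_{T\to\infty}S_Th$ is bounded
and constant along orbits. By the theorems of Birkhoff and von Neumann,
$S_Th\to F$ in $L^2$, and $F$ is the orthogonal projection of $h$ onto the
invariant functions. Hence
\[
\|F\|_{L^2}^2=\int hF\,d\mu^K=\int_QF\,d\mu^K-\int_{Q'}F\,d\mu^K .
\]
All the factors $Q_j,Q'_j$ are tiled by the same number of blocks. Apply
Lemma~\ref{l:blocks} to the $j$th particle, with $\psi_t$ the flow of the
others ($Y$ is a point if $K=1$). It shows that replacing the factor $Q_j$ by
$Q'_j$ does not change the integral of $F$, whatever the other factors are.
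After $K$ replacements we find $\|F\|_{L^2}=0$. So $S_Th\to0$ in $L^2$, and
hence in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For a test $\tau$ with $K$ factors, let $O_\tau$ be the open set of
configurations for which $\tau$ is free, and put
\[
O_{\tau,n}:=\{g\in O_\tau: D_\tau(g,\vt)<1/n\text{ for all }\vt\in C_n^K\}.
\]
This set is open, by Lemma~\ref{l:criterion}(b) and the compactness of
$C_n^K$.

It is also dense in $O_\tau$. Start from any $g\in O_\tau$ and make the
following changes, each arbitrarily small in $\Conf$. Delete all distant
trees. Dilate the finite set of remaining centers slightly, so that the trees
become pairwise disjoint. Move the trees slightly so that their corners are
dyadic. Finally add a ring and a corner tree, with $R$ large and $\delta$
small. The result is a $\delta$-ringed configuration $f\in O_\tau$ to which
Corollary~\ref{c:zero} applies, and so $f\in O_{\tau,n}$.

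By Proposition~\ref{p:compact} and Baire's theorem,
\[
G:=\bigcap_{\tau,n}
\Big(O_{\tau,n}\cup\big(\Conf\setminus\overline{O_\tau}\big)\Big)
\]
is a dense $G_\delta$ set. For $g\in G$ define
\begin{align*}
\HH_g(K)&:=\{\vt\in\Theta^K: D_\tau(g,\vt)=0
\text{ for all free tests $\tau$ with $K$ factors}\},\\
\HH_g&:=\{\theta\in\Theta:(\theta,\dots,\theta)\in\HH_g(K)
\text{ for all }K\}.
\end{align*}
These are $G_\delta$ sets by Lemma~\ref{l:criterion}(b), and they satisfy (1)
and (2) by Lemma~\ref{l:criterion}(a). If $\tau$ is free for $g$, then
$g\in O_{\tau,n}$ for every $n$. Each $\vt\in\D^K$ lies in $C_n^K$ for all
large $n$, so $D_\tau(g,\vt)=0$. Thus $\HH_g(K)\supset\D^K$ and
$\HH_g\supset\D$. In particular these sets have full measure and are
dense.\qed

\subsection{Generalization}
Apart from full measure, we used only that the $C_n$ are increasing compact
sets of directions with irrational slope. So $\D$ may be enlarged by any
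countable union of such compact sets, with $G$ depending on the choice. By
Proposition~\ref{p:order}, it cannot be enlarged to all irrational slopes.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:compact}]
The nonempty closed subsets of the sphere form a compact space in the
Hausdorff metric. Such a subset has the form $g\cup\{\infty\}$ exactly when it
contains $\infty$ and its other points are at least $1$ apart in the maximum
norm. Both conditions pass to Hausdorff limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:order}]
Let $U$ be the nonempty open set of configurations that have a center at
distance less than $1/10$ from each of the four points $(\pm5/2,0)$,
$(0,\pm5/2)$, and no other center in $[-5,5]^2$. For $g\in U$, the lines
through the inward facing sides of these four trees bound a rectangle whose
interior meets no tree. Let $\ell_1$ be its width and $\ell_2$ its height, and
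put $\theta(g)=\arctan(\ell_2/\ell_1)$.

The midpoint of each side of the rectangle is interior to a side of a tree. So
the rhombus joining the four midpoints is a periodic orbit of
$\phi^{g,\theta(g)}_t$. As in the rectangular billiard, it lies in a thin band
of parallel periodic orbits. This band is invariant, and both it and its
complement have positive measure. Hence no product flow with
$\theta_1=\theta(g)$ is ergodic.

The map
\[
U\times\Theta^{K-1}\to\Theta^K,\qquad
(g,\theta_2,\dots,\theta_K)\mapsto(\theta(g),\theta_2,\dots,\theta_K)
\]
is continuous. It is also open, since sliding the right-hand tree horizontally
changes $\theta(g)$ strictly monotonically. Under a continuous open map,
preimages of dense open sets are dense and open. So the preimage of $\HH$ is a
dense $G_\delta$ subset of $U\times\Theta^{K-1}$, and by Baire's theorem it
meets $(G\cap U)\times\Theta^{K-1}$.
\end{proof}

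\begin{thebibliography}{KeMaSm}
\footnotesize

\bibitem[ArChFo]{ArChFo} F.~Arana-Herrera, J.~Chaika and G.~Forni,
\emph{Weak mixing in rational billiards}, arXiv:2410.11117.

\bibitem[EhEh]{EhEh} P.~and T.~Ehrenfest, \emph{Begriffliche Grundlagen der
statistischen Auffassung in der Mechanik}, Encykl.\ d.\ Math.\ Wissensch.\
IV 2 II, Heft 6 (1912).

\bibitem[FiWi]{FiWi} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for
periodic functions}, Proc.\ Amer.\ Math.\ Soc.\ 16 (1965), 109--114.

\bibitem[FrUl]{FrUl} K.~Fr\k{a}czek and C.~Ulcigrai, \emph{Non-ergodic
$\Z$-periodic billiards and infinite translation surfaces}, arXiv:1109.4584.

\bibitem[Gu]{Gu} E.~Gutkin, \emph{Billiards on almost integrable polyhedral
surfaces}, Ergodic Theory Dynam.\ Systems 4 (1984), 569--584.

\bibitem[GuKa]{GuKa} E.~Gutkin and A.~Katok, \emph{Weakly mixing billiards},
in Holomorphic dynamics (Mexico, 1986), Lecture Notes in Math.\ 1345,
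Springer, 1988.

\bibitem[HuLeTr]{HuLeTr} P.~Hubert, S.~Leli\`evre and S.~Troubetzkoy,
\emph{The Ehrenfest wind-tree model: periodic directions, recurrence,
diffusion}, arXiv:0912.2891.

\bibitem[KeMaSm]{KeMaSm} S.~Kerckhoff, H.~Masur and J.~Smillie,
\emph{Ergodicity of billiard flows and quadratic differentials}, Ann.\ of
Math.\ (2) 124 (1986), 293--311.

\bibitem[MSTr1]{MSTr1} A.~M\'alaga Sabogal and S.~Troubetzkoy,
\emph{Minimality of the Ehrenfest wind-tree model}, arXiv:1506.00814.

\bibitem[MSTr2]{MSTr2} A.~M\'alaga Sabogal and S.~Troubetzkoy,
\emph{Ergodicity of the Ehrenfest wind-tree model}, C.~R.\ Math.\ Acad.\ Sci.\
Paris 354 (2016), 1032--1036.

\bibitem[MSTr3]{MSTr3} A.~M\'alaga Sabogal and S.~Troubetzkoy,
\emph{Weak-mixing polygonal billiards}, arXiv:1604.06348.

\bibitem[MSTr4]{MSTr4} A.~M\'alaga Sabogal and S.~Troubetzkoy,
\emph{Infinite ergodic index of the Ehrenfest wind-tree model},
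arXiv:1701.04585.

\bibitem[MSTr5]{MSTr5} A.~M\'alaga Sabogal and S.~Troubetzkoy,
\emph{Unique ergodicity for infinite area translation surfaces},
arXiv:1908.04019.

\bibitem[Ra]{Ra} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations
induites}, Acta Arith.\ 34 (1979), 315--328.

\bibitem[Ve]{Ve} W.~A.~Veech, \emph{The metric theory of interval exchange
transformations I. Generic spectral properties}, Amer.\ J.\ Math.\ 106 (1984),
1331--1359.

\bibitem[ZeKa]{ZeKa} A.~N.~Zemlyakov and A.~B.~Katok, \emph{Topological
transitivity of billiards in polygons}, Mat.\ Zametki 18 (1975), 291--300.

\end{thebibliography}

\end{document}
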